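\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand\ex{\mathrm{ex}}
\newcommand\M{\mathcal{M}}

\title{The Pikhurko--Sousa conjecture for graphs with a critical vertex and for edge blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi_H(n)$ be the least number of parts that always suffices to split the edges of an $n$-vertex graph into copies of $H$ and single edges. Pikhurko and Sousa conjectured that $\phi_H(n)=\ex(n,H)$ for every non-bipartite $H$ and all large $n$. This was known for edge-critical graphs and for cliques or odd cycles sharing one vertex. We prove it for every graph with a critical vertex, and for a second class that includes the edge blow-ups $F^{p+1}$ of all graphs $F$ with $\chi(F)\le p-1$, disjoint unions of equal cliques, the Petersen graph and the dodecahedron. Whenever the decomposition family of $H$ contains a matching, we prove it up to an additive constant. The conjecture for arbitrary $H$ remains open.
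\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $V(G)$ and $E(G)$ for the vertex set and edge set of $G$, $e(G)$ for its number of edges, and $G[U]$ for the subgraph induced by $U$. A \emph{star forest} is a disjoint union of stars, each with at least one edge. The Tur\'an graph with $n$ vertices and $p$ classes is $T_{n,p}$. The largest number of edges in an $H$-free graph on $n$ vertices is $\ex(n,H)$, and the $H$-free graphs attaining it are \emph{$H$-extremal}. An edge or a vertex of $H$ is \emph{critical} if its removal lowers the chromatic number, and $H$ is \emph{edge-critical} if it has a critical edge.

Let $\phi_H(G)$ be the smallest number of parts in a partition of $E(G)$ into copies of $H$ and single edges. If $\nu(G)$ is the largest number of edge-disjoint copies of $H$ in $G$, then
\begin{equation}\label{eq:phi}
\phi_H(G)=e(G)-(e(H)-1)\,\nu(G).
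\end{equation}
Let $\phi_H(n)$ be the maximum of $\phi_H(G)$ over all graphs on $n$ vertices. An $H$-extremal graph shows that $\phi_H(n)\ge\ex(n,H)$. Erd\H{o}s, Goodman and P\'osa \cite{EGP} proved equality for the triangle, and Bollob\'as \cite{Bol} for all larger cliques. Pikhurko and Sousa \cite{PS} proved that $\phi_H(n)=\ex(n,H)+o(n^2)$ when $\chi(H)\ge3$, and proposed the following.

\begin{conj}\label{conj}\cite{PS}
If $\chi(H)\ge 3$, then $\phi_H(n)=\ex(n,H)$ for all sufficiently large $n$.
\end{conj}

The main exact result so far is due to \"Ozkahya and Person.

\begin{theorem}\label{th:OP}\cite{OP}
Let $H$ be edge-critical with $\chi(H)=p+1\ge3$. For large $n$ we have $\phi_H(n)=\ex(n,H)$, and $T_{n,p}$ is the only graph attaining $\phi_H(n)$.
\end{theorem}

Beyond edge-critical graphs, Liu and Sousa \cite{LS} verified the conjecture for triangles sharing one vertex. Hou, Qiu and Liu did so for equal cliques sharing one vertex \cite{HQL1} and for odd cycles sharing one vertex \cite{HQL2}. For general $H$, Allen, B\"ottcher and Person \cite{ABP} reduced the error term to $O(\ex(n,\M(H)))$, where $\M(H)$ is the decomposition family defined in Section~\ref{prel}. This bound is at least linear in $n$ unless $\M(H)$ contains both a star and a matching.

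The exact results above go together with a determination of $\ex(n,H)$. Our argument does not need to know $\ex(n,H)$, and so it applies to whole classes of graphs. The \emph{edge blow-up} $F^{p+1}$ arises from a graph $F$ by extending every edge to a $K_{p+1}$, using $p-1$ new vertices for each edge.

\begin{theorem}\label{th:main}
Suppose that one of the following holds.

(i) $\chi(H)\ge3$ and $H$ has a critical vertex.

(ii) $H=F^{p+1}$ for some graph $F$ with $2\le\chi(F)\le p-1$.

(iii) $H$ is the Petersen graph, the dodecahedron, or a disjoint union of edge-critical graphs that all have the same chromatic number, at least $3$.

\noindent Then for large $n$ we have $\phi_H(n)=\ex(n,H)$, and the graphs attaining $\phi_H(n)$ are exactly the $H$-extremal graphs.
\end{theorem}

\begin{rmk}
Every graph covered by the exact results listed above has a critical vertex. Part (i) also covers all wheels, all graphs with a dominating vertex and chromatic number at least $3$, and the graphs $K_{1,s_1,\dots,s_p}$ with $p\ge2$. The graphs in (ii) and (iii) have no critical vertex in general. For (ii), explicit values of $\phi_H(n)$ follow from the extremal numbers in \cite{Liu,Yuan}.
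\end{rmk}

For a wider class we replace the linear error term of \cite{ABP} by a constant.

\begin{theorem}\label{th:const}
Let $\chi(H)=p+1\ge3$. Suppose that $V(H)$ can be split into $p-1$ independent sets and one set inducing a graph of maximum degree one. Then there is a constant $C=C(H)$ such that, for large $n$, every graph $G$ attaining $\phi_H(n)$ has $\nu(G)\le C$. In particular, $\phi_H(n)\le\ex(n,H)+C$.
\end{theorem}

We do not prove Conjecture~\ref{conj} in full. Remark~\ref{rmk:limit} says where the argument stops.

Section~\ref{prel} contains the key lemmas and a general statement, Theorem~\ref{th:general}, from which Theorem~\ref{th:main} follows. In Section~\ref{sec:approx} we show that a graph attaining $\phi_H(n)$ has at most $\ex(n,H)+o(n)$ edges. Section~\ref{sec:exact} proves Theorems~\ref{th:general} and~\ref{th:const}. Some routine estimates are left to the Appendix.

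A few more conventions will be needed. The graph $G_1\otimes G_2$ is the disjoint union of $G_1$ and $G_2$ together with all edges between them, and $\overline K_t$ is the edgeless graph on $t$ vertices. A \emph{packing} is a family of edge-disjoint copies of $H$. Throughout, $\chi(H)=p+1\ge3$, $h=|V(H)|$, $m=e(H)$ and $\pi=1-1/p$. Isolated vertices of $H$ are irrelevant for large $n$, so we assume that there are none.

\section{Motivation and History}\label{prel}

The following notion is due to Simonovits (see \cite{Sim}).

\begin{defn}
The \emph{decomposition family} $\M(H)$ consists of the minimal graphs $M$ such that
\begin{equation}\label{eq:dec}
H\subseteq (M\cup\overline K_h)\otimes K_{p-1}(h,\dots,h),
\end{equation}
where $K_{p-1}(h,\dots,h)$ is the complete $(p-1)$-partite graph with classes of size $h$.
\end{defn}

By minimality, $M$ has no isolated vertex, and an embedding as in \eqref{eq:dec} uses every edge of $M$. The hypothesis of Theorem~\ref{th:const} says exactly that $\M(H)$ contains a matching.

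Our starting point is an observation of Hong Liu \cite{Liu}. When $\chi(F)\le p-1$, the decomposition family of $F^{p+1}$ is obtained by splitting vertices of $F$ into leaves. Splitting every vertex gives a matching, and a matching in $\M(H)$ forces an extremal graph to be a Tur\'an graph with a bounded number of exceptional vertices. We use this mechanism for $\phi_H$, together with a second member of the family. Splitting every vertex outside an independent set gives a \emph{star forest}, and this is what makes the result exact.

Let $q=q(H)$ be the smallest size of a colour class in a proper $(p+1)$-colouring of $H$. (The same parameter governs the Tur\'an numbers in \cite{Yuan}.) A \emph{base} of $H$ is a partition $(I,Y_1,\dots,Y_p)$ of $V(H)$ into independent sets with $|I|=q$. For every base, $H[I\cup Y_1]$ contains a member of $\M(H)$. Moreover,
\begin{equation}\label{eq:base}
\begin{array}{l}
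\text{each $x\in I$ has a neighbour in each $Y_j$, and}\\
\text{each $Y_j$ contains a vertex of degree at least $2$.}
\end{array}
\end{equation}
If the first statement failed, we could move $x$ to $Y_j$. If the second failed, a $p$-colouring of $H-Y_j$ would extend to $H$.

\begin{lemma}\label{lem:stars}
A star forest in $\M(H)$ has at least $q$ components. If one has exactly $q$ components, then $H$ has a base in which every vertex of $Y_1$ has at most one neighbour in $I$. Also, $H$ has a critical vertex if and only if $q=1$, if and only if $\M(H)$ contains a star.
\end{lemma}

\noindent\textbf{Proof.}
Let $M\in\M(H)$ be a star forest, fix a centre in each component, and embed $H$ as in \eqref{eq:dec}. Let $I$ be the preimage of the centres, let $Y_1$ be the preimage of the rest of $M\cup\overline K_h$, and let $Y_2,\dots,Y_p$ be the preimages of the other classes. These sets are independent, and each vertex of $Y_1$ has at most one neighbour in $I$. This gives the first two statements. Clearly $q=1$ means that $H$ has a critical vertex. In that case $H[I\cup Y_1]$ is a star plus isolated vertices, so $\M(H)$ contains a star. The converse follows from the first statement.
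\qed\medskip

\begin{theorem}\label{th:general}
Suppose that $\M(H)$ contains a star forest with $q$ components. If $q\ge2$, suppose also that $\M(H)$ contains a matching. Then for large $n$, every graph attaining $\phi_H(n)$ is $H$-free.
\end{theorem}

The next lemma is the form of Liu's observation that we need.

\begin{lemma}\label{lem:blow}
If $2\le\chi(F)\le p-1$, then $\M(F^{p+1})$ contains a matching and a star forest with $q(F^{p+1})$ components.
\end{lemma}

\noindent\textbf{Proof.}
Let $H=F^{p+1}$, and colour $F$ properly with the colours $2,\dots,p$. Note that $p\ge3$. In each of the $(p+1)$-cliques, give colour $1$ to two new vertices, and give the $p-3$ unused colours to the other new vertices. The monochromatic edges form a matching in colour $1$, so $\M(H)$ contains a matching.

Now let $I$ be the first set of a base. It meets each of the cliques exactly once. Keep the colours on $V(F)\setminus I$, and in each clique give the unused colours from $\{1,\dots,p\}$ to the new vertices outside $I$, one each. This is a proper colouring of $H-I$. Every vertex of colour $1$ is new, so it has exactly one neighbour in $I$. Hence $I$ and colour class $1$ induce a star forest with at most $q$ components. It contains a member of $\M(H)$, which has exactly $q$ components by Lemma~\ref{lem:stars}.
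\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:general}.}
An $H$-free graph $G$ has $\phi_H(G)=e(G)$, so it suffices to check the hypothesis of Theorem~\ref{th:general}. Lemmas~\ref{lem:stars} and~\ref{lem:blow} do this for (i) and (ii). For (iii), by Lemma~\ref{lem:stars} it is enough to find $k$ such that $q\ge k$ and a matching with $k$ edges satisfies \eqref{eq:dec}.

For a union of $k$ edge-critical graphs this is immediate. In the Petersen graph, the complement of an independent set of size $4$ induces a matching with $3$ edges. Each vertex lies on $6$ of the $12$ pentagons and any two vertices share a pentagon, so no two vertices meet all pentagons, and $q\ge3$. The decomposition family of the dodecahedron consists of the matching with $6$ edges \cite{Sim} (see also \cite{HLF}). Every edge of $H[I\cup Y_1]$ meets $I$, so $q\ge6$.
\qed\medskip

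By Theorem~\ref{th:OP}, \emph{we assume from now on that $H$ is not edge-critical}. It follows that
\begin{equation}\label{eq:two}
\text{every bipartite subgraph of $H$ omits at least two edges of $H$.}
\end{equation}
The only other result we quote is the stability lemma of \"Ozkahya and Person.

\begin{theorem}\label{th:stab}\cite{OP}
Let $H$ be a non-complete graph with $\chi(H)=p+1\ge3$, and let $\gamma>0$. If $n$ is large and $G$ is an $n$-vertex graph with $\phi_H(G)\ge\ex(n,H)$, then $V(G)$ has a partition $V_1,\dots,V_p$ with $\sum_i e(G[V_i])\le\gamma n^2$.
\end{theorem}

Both remaining sections use the following setting. Choose constants
$$1/n\ll\gamma\ll\xi\ll\eta\ll\beta\ll1/h,$$
each sufficiently small in terms of those to its right, and put $K=\lceil q\eta^{-p}\rceil+ph$. Let $G$ be an $n$-vertex graph with $\phi_H(G)\ge\ex(n,H)$. Take a partition $V_1,\dots,V_p$ of $V(G)$ with as few edges inside the classes as possible. A pair of vertices is \emph{inner} if it lies in one class, and \emph{crossing} otherwise. Let $X$ be the set of vertices on more than $\beta n$ inner edges. Let $J$ be the set of vertices outside $X$ that lie on more than $2\beta n$ crossing non-edges. Put $U_i=V_i\setminus(X\cup J)$ and $U=\bigcup_i U_i$.

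\begin{lemma}\label{lem:routine}
Let $R$ arise from $G$ by deleting at most $m\gamma n^2$ edges.

(a) $G$ has at most $\gamma n^2$ inner edges, $\big||V_i|-n/p\big|\le2\sqrt\gamma\, n$ and $|X\cup J|\le\sqrt\gamma\, n$. In $G$, each vertex of $X$ has more than $\beta n$ neighbours in every $V_i$, and each vertex of $J$ has degree at most $(\pi-\beta/2)n$.

(b) If $N_i\subseteq V_i$ and $|N_i|\ge\xi n/2$ for all $i$, then $R$ contains a complete $p$-partite graph with $h$ vertices in each $N_i$.

(c) Suppose that no $q$ vertices of $X$ have $\xi n$ common $R$-neighbours in every $U_i$. Then at most $K-ph$ vertices of $X$ have $\eta n$ $R$-neighbours in every $U_i$, and none do if $q=1$.

(d) Let $Z\subseteq V(G)$ with $|Z|\le K$, and call $N_R(v)\cap Z$ the \emph{type} of $v$. Some type is held by at least $\xi n$ vertices of $U_i\setminus Z$; let $\sigma_i$ be a largest such type. Let $s$ vertices of $Z$ lie in all of $\sigma_1,\dots,\sigma_p$, and let $s'$ vertices of $Z$ lie in at most $p-2$ of them. Then $R$ has at most $\big(\pi|Z|+(s-s')/p+\eta\big)n$ edges between $Z$ and $U\setminus Z$.

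(e) If $(1-\sqrt\gamma)n\le n'\le n$, then
$$\ex(n',H)\ge\frac{\pi n'^2}{2}+\frac{q-1}{p}n'-h^2\quad\text{and}\quad \ex(n,H)\ge\ex(n',H)+(n-n')(\pi-\eta)n.$$
\end{lemma}

The first step towards Theorem~\ref{th:general} is an approximate statement.

\begin{theorem}\label{th:approx}
Suppose that $\M(H)$ contains a star or a matching, and let $\varepsilon>0$. If $n$ is large and $G$ is an $n$-vertex graph with $\phi_H(G)\ge\ex(n,H)$, then $e(G)\le\ex(n,H)+\varepsilon n$ and $\nu(G)\le\varepsilon n$.
\end{theorem}

Once packings are this small, a copy of $H$ can be rerouted around them. We will deduce that a vertex in a maximum packing has almost as many neighbours \emph{in its own class} as it has in its copy of $H$, unless it is one of $q-1$ exceptional vertices. The star forest has $q$ centres, so one of them is not exceptional. Its neighbours then give a copy of $H$ that can be rerouted at a profit, which is impossible.

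\section{Proof of Theorem~\ref{th:approx}}\label{sec:approx}

\noindent\textbf{Proof.}
Use the setting above with $\beta\ll\varepsilon$. Let $M\in\M(H)$ be a star if $q=1$ and a matching if $q\ge2$, and fix a base $(I,Y_1,\dots,Y_p)$. We remove the edges of copies of $H$ one copy at a time, and $R$ denotes the current graph. The idea of packing through the decomposition family, with a separate phase for $X$, comes from \cite{OP,ABP}.

Every copy contains an inner edge, so at most $\gamma n^2$ copies are removed and Lemma~\ref{lem:routine} always applies to $R$. A vertex of $U$ is \emph{fresh} while it lies in fewer than $\beta n$ removed copies. At most $h\gamma n/\beta\le\sqrt\gamma\, n$ vertices are not fresh.

\medskip
\noindent\textbf{Phase 1.} While some $q$ vertices of $X$ have $\xi n$ common $R$-neighbours in every $U_i$, remove a copy of $H$ with $I$ on these vertices and with each $Y_i$ on fresh vertices of $U_i$. Such a copy exists by Lemma~\ref{lem:routine}(b).

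\medskip
\noindent\textbf{Phase 2.} Call a copy of $H$ in $R[U]$ \emph{admissible} if it has at least two crossing edges and each of its vertices is fresh or lies on an inner edge of the copy. Remove admissible copies until none is left.

\medskip
From now on $R$ is the final graph and $t$ is the number of removed copies. A vertex of $U$ lies in at most $\beta n+1$ copies removed while it was fresh. Every later copy through it uses one of its at most $\beta n$ inner edges. Therefore
\begin{equation}\label{eq:miss}
\text{each vertex of $U$ lies on at most $4h\beta n$ crossing non-edges of $R$.}
\end{equation}
Let $G_1$ be $R$ together with all crossing pairs inside $U$. Every removed copy has at least two crossing edges inside $U$; in Phase 1 this follows from \eqref{eq:two}, since the edges meeting $I$ form a bipartite graph. Hence
\begin{equation}\label{eq:G1}
e(G_1)\ge e(G)-(m-2)t.
\end{equation}

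\begin{claim}\label{c:Mfree}
Each $R[U_i]$ is $M$-free.
\end{claim}
\noindent\textbf{Proof.}
By \eqref{eq:miss}, a copy of $M$ in $R[U_i]$ extends greedily, using fresh vertices of $U$, to a copy of $H$ as in \eqref{eq:dec}. The inner edges of this copy are the edges of $M$, and by \eqref{eq:two} it has at least two others. So it is admissible, a contradiction.
\qed\medskip

Let $W$ be the set of vertices of $X$ with at least $\eta n$ $R$-neighbours in every $U_i$. Phase 2 does not touch $X$, so Lemma~\ref{lem:routine}(c) gives $|W|\le K$, and $W=\emptyset$ if $q=1$. Put $n'=|U\cup W|$ and $c=5h^4p^h$.

\begin{claim}\label{c:core}
$e(G_1[U\cup W])\le\ex(n',H)+c\beta n$.
\end{claim}
\noindent\textbf{Proof.}
\textbf{Case 1:} $q\ge2$. By Claim~\ref{c:Mfree}, $R[U_i]$ has a vertex cover with fewer than $h$ vertices, so it has at most $h\beta n$ edges. Apply Lemma~\ref{lem:routine}(d) with $Z=W$. We have $s\le q-1$ because Phase 1 has stopped. Thus
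$$e(G_1[U\cup W])\le\frac{\pi|U|^2}{2}+ph\beta n+K^2+\Big(\pi|W|+\frac{q-1}{p}+\eta\Big)n.$$
On the other hand, Lemma~\ref{lem:routine}(e) gives
$$\ex(n',H)\ge\frac{\pi|U|^2}{2}+\Big(\pi|W|+\frac{q-1}{p}\Big)|U|-h^2.$$
As $|U|\ge(1-\sqrt\gamma)n$, the two right-hand sides differ by at most $(ph+1)\beta n$.

\medskip
\textbf{Case 2:} $q=1$. Let $M$ have $d$ edges, and let $x\in V(H)$ correspond to its centre in \eqref{eq:dec}. By the minimality of $M$, the vertex $x$ has at least $d$ neighbours in each of the $p$ classes of the resulting colouring of $H-x$. So $d_H(x)\ge2d$. By Claim~\ref{c:Mfree}, each $R[U_i]$ has maximum degree less than $d$. Hence every copy of $H$ in $R[U]$ has at least $d+1\ge2$ crossing edges. It follows that $R[U]$ has no copy of $H$ on fresh vertices.

Let $\mathcal F$ be a maximal family of embeddings of $H$ into $G_1[U]$ with pairwise disjoint vertex sets. We show that $|\mathcal F|\le5h^2p^h\beta n$. Otherwise, more than $4h^2\beta n$ of these embeddings use only fresh vertices and induce the same partition $Q_1,\dots,Q_p$ of $V(H)$, where $Q_i$ is the set sent to $U_i$. Choose $f_1,\dots,f_p$ among them in turn, so that $f_i(Q_i)$ is completely joined in $R$ to $f_j(Q_j)$ for all $j<i$. This is possible, since by \eqref{eq:miss} the earlier vertices rule out at most $4h^2\beta n$ embeddings. The inner edges of $G_1[U]$ belong to $R$. So the maps $f_i|_{Q_i}$ together embed $H$ into $R[U]$ on fresh vertices, a contradiction.

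Delete from $G_1[U]$ all inner edges at vertices covered by $\mathcal F$. This costs at most $hd|\mathcal F|\le c\beta n$ edges. Suppose that the resulting graph contains $H$. The covered vertices of this copy lie only on crossing edges, and all crossing pairs are present. So they can be replaced by uncovered vertices of the same classes, contrary to the maximality of $\mathcal F$. Thus the resulting graph is $H$-free.
\qed\medskip

It remains to count the edges at the other $n-n'$ vertices. In $G_1$, a vertex of $J$ has degree at most $(\pi-\eta)n$. A vertex of $X\setminus W$ has fewer than $\eta n$ neighbours in some $U_i$, so its degree is at most $(\pi+2\eta)n$. Claim~\ref{c:core} and Lemma~\ref{lem:routine}(e) give
$$e(G_1)\le\ex(n,H)+c\beta n+3\eta n|X\setminus W|.$$
By Lemma~\ref{lem:routine}(a), each vertex of $X\setminus W$ has lost at least $\beta n/2$ edges to $U$. So $|X\setminus W|\,\beta n/2\le mt$, and the last term above is at most $6m\eta t/\beta\le t/2$. With \eqref{eq:G1} we obtain
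\begin{equation}\label{eq:eG}
e(G)\le\ex(n,H)+c\beta n+(m-3/2)t.
\end{equation}
But $\ex(n,H)\le\phi_H(G)\le e(G)-(m-1)t$ by \eqref{eq:phi}. Hence $t\le2c\beta n$, and \eqref{eq:eG} gives $e(G)\le\ex(n,H)+\varepsilon n$. Finally, \eqref{eq:phi} gives $\nu(G)\le e(G)-\ex(n,H)\le\varepsilon n$.
\qed

\section{Proofs of Theorems~\ref{th:general} and~\ref{th:const}}\label{sec:exact}

In this section $\M(H)$ contains a star or a matching, and $G$ attains $\phi_H(n)$. We use the setting of Section~\ref{prel} with $R=G$, and with constants depending only on $H$. By Theorem~\ref{th:approx}, applied with $\varepsilon=\gamma$, we have $\nu:=\nu(G)\le\gamma n$.

Call $S\subseteq V(G)$ \emph{rich} if any $h$ or fewer vertices of $S$ have at least $\xi n/2$ common neighbours. For instance, $U\setminus U_i$ is rich, since each of its vertices misses at most $2\beta n$ vertices of $U_i$.

\begin{claim}\label{c:free}
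If $u$ has degree at least $2$ in a copy $H'\subseteq G$ of $H$, then $N_{H'}(u)$ is not contained in a rich set.
\end{claim}
\noindent\textbf{Proof.}
Suppose that it is. Let $G'$ arise from $G$ by deleting the edges of $H'-u$; there are at most $m-2$ of them. A maximum packing in $G'$ covers at most $h\gamma n$ vertices. So $N_{H'}(u)$ has a common neighbour $u'$ lying neither in this packing nor in $H'$. Replacing $u$ by $u'$ in $H'$ gives a copy that can be added to the packing in $G$. Hence $\nu(G')\le\nu-1$, and $\phi_H(G')>\phi_H(G)$ by \eqref{eq:phi}, a contradiction.
\qed\medskip

The next claim is a version of Zykov's symmetrization \cite{Zyk} for packings.

\begin{claim}\label{c:deg}
Let $S$ be rich and $v\notin S$. Then $d(v)\ge|S|$. If $v$ lies in a member $H_0$ of a maximum packing, then $d(v)\ge|S|+d_{H_0}(v)-1$.
\end{claim}
\noindent\textbf{Proof.}
Let $G_0=G$ for the first statement and $G_0=G-E(H_0)$ for the second. Form $G'$ from $G_0$ by deleting all edges at $v$ and joining $v$ to $S$.

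We show that $\nu(G')\le\nu(G_0)$. Otherwise take a packing of size $\nu(G_0)+1\le\gamma n+1$ in $G'$. In each member that contains $v$, replace $v$ by a common neighbour in $G$ of its neighbours in that member. As $S$ is rich, these replacements can be chosen distinct, outside the packing, and (for the second statement) outside $H_0$. We get a packing of size $\nu(G_0)+1$ in $G_0$, which is absurd.

Consequently
$$\phi_H(G)\ge\phi_H(G')\ge\phi_H(G_0)+|S|-d_{G_0}(v).$$
For $G_0=G$ this is the first statement. For $G_0=G-E(H_0)$ we have $\nu(G_0)=\nu-1$, so $\phi_H(G_0)=\phi_H(G)-1$. Also $d_{G_0}(v)=d(v)-d_{H_0}(v)$, and the second statement follows.
\qed\medskip

\begin{claim}\label{c:part}
There are a partition $W,A_1,\dots,A_p$ of $V(G)$ with $|W|=q-1$ and sets $T_i\subseteq A_i$ with $|T_i|\ge\xi n$, such that every vertex outside $A_i$ misses at most $|T_i|/(2h)$ vertices of $T_i$. In particular, $V(G)\setminus A_i$ is rich.
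\end{claim}
\noindent\textbf{Proof.}
By Claim~\ref{c:deg}, every $v\in V_i$ satisfies
\begin{equation}\label{eq:mindeg}
d(v)\ge|U\setminus U_i|\ge(\pi-3\sqrt\gamma)n,
\end{equation}
so $J=\emptyset$. Next,
\begin{equation}\label{eq:noq}
\text{no $q$ vertices have $\xi n$ common neighbours in every $U_i$.}
\end{equation}
Indeed, otherwise repeated use of Lemma~\ref{lem:routine}(b) gives more than $\gamma n$ copies of $H$ that share only the image of the independent set $I$. By Lemma~\ref{lem:routine}(a) and (c) we get $|X|\le K-ph$, and $X=\emptyset$ if $q=1$. So for $q=1$ we may take $W=\emptyset$ and $A_i=T_i=V_i$.

Let $q\ge2$, so that some $M\in\M(H)$ is a matching. A copy of $M$ in $G[U_i]$ would extend greedily within $U$ to a copy of $H$ as in \eqref{eq:dec}. Since $H$ is not bipartite, some vertex of degree at least $2$ in this copy lies in a class $U_j$ with $j\ne i$. Its neighbours in the copy lie in the rich set $U\setminus U_j$, contrary to Claim~\ref{c:free}. Hence each $G[U_i]$ has a vertex cover with fewer than $h$ vertices.

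Let $Z$ be the union of these covers and $X$. Then $|Z|\le K$, the sets $U_i'=U_i\setminus Z$ are independent, and together with $Z$ they partition $V(G)$. By the first inequality in \eqref{eq:mindeg}, a vertex of $U_i'$ misses at most $K$ vertices of $\bigcup_{j\ne i}U_j'$.

Take $\sigma_i$, $s$ and $s'$ from Lemma~\ref{lem:routine}(d). Let $T_i$ be the set of vertices of $U_i'$ of type $\sigma_i$, and let $W=\bigcap_i\sigma_i$. Then $s=|W|\le q-1$ by \eqref{eq:noq}, and
$$e(G)\le\frac{\pi(n-|Z|)^2}{2}+K^2+\Big(\pi|Z|+\frac{s-s'}{p}+\eta\Big)n\le\frac{\pi n^2}{2}+\Big(\frac{s-s'}{p}+2\eta\Big)n.$$
As $e(G)\ge\ex(n,H)$, Lemma~\ref{lem:routine}(e) forces $s=q-1$ and $s'=0$. So each vertex of $Z\setminus W$ lies outside exactly one $\sigma_i$. Put $A_i=U_i'\cup(Z\setminus\sigma_i)$. A vertex outside $A_i$ either lies in $\sigma_i$ and is joined to all of $T_i$, or lies in another $U_j'$ and misses at most $K$ vertices of $T_i$.
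\qed\medskip

\begin{claim}\label{c:nobase}
For every base $(I,Y_1,\dots,Y_p)$ and every $i$, the graph $G[W\cup A_i]$ contains no copy of $H[I\cup Y_1]$.
\end{claim}
\noindent\textbf{Proof.}
Suppose that there is such a copy, with $i=1$ say. For $j=2,\dots,p$ in turn, embed $Y_j$ among the vertices of $T_j$ that are joined to all images of $I\cup Y_1\cup\dots\cup Y_{j-1}$. By Claim~\ref{c:part}, at least half of $T_j$ qualifies. We obtain a copy of $H$. By \eqref{eq:base} it has a vertex of degree at least $2$ in $Y_p$, and all neighbours of this vertex in the copy lie outside $A_p$. This contradicts Claim~\ref{c:free}.
\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{th:general}.}
By Lemma~\ref{lem:stars}, fix a base in which every vertex of $Y_1$ has at most one neighbour in $I$. Suppose that $\nu\ge1$, and let $H_0$ be a member of a maximum packing. Since $|I|>|W|$, some $x\in I$ is represented in $H_0$ by a vertex $y\notin W$, say $y\in A_1$. Claim~\ref{c:deg} with $S=V(G)\setminus A_1$ shows that $y$ has at least $d_H(x)-1$ neighbours in $A_1$. By \eqref{eq:base}, $x$ has at most $d_H(x)-1$ neighbours in $Y_1$.

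Map $x$ to $y$, and map $N_H(x)\cap Y_1$ to neighbours of $y$ in $A_1$. Map $I\setminus\{x\}$ onto $W$, and map the rest of $Y_1$ to unused vertices of $T_1$ that are joined to all of $W$. No vertex of $N_H(x)\cap Y_1$ has a second neighbour in $I$, so this embeds $H[I\cup Y_1]$ into $G[W\cup A_1]$. That contradicts Claim~\ref{c:nobase}. Hence $\nu=0$.
\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{th:const}.}
If $q=1$, then Theorem~\ref{th:general} applies. Let $q\ge2$, keep the notation from the proof of Claim~\ref{c:part}, and fix a maximum packing. Let $B$ be the set of vertices having degree at least $2$ in some member of it.

Let $v\in B\cap U_i'$ have type $\sigma$. By Claim~\ref{c:deg},
$$|\sigma|+\sum_{j\ne i}|U_j'|\ \ge\ d(v)\ >\ n-|A_i|\ =\ |\sigma_i|+\sum_{j\ne i}|U_j'|.$$
So $|\sigma|>|\sigma_i|$. The vertices of $Z$ outside $W\cup A_i$ are those of $\sigma_i\setminus W$. Therefore $\sigma$ has at least $|W|+1=q$ vertices in $W\cup A_i$. If $h$ vertices of $U_i'$ had type $\sigma$, then $G[W\cup A_i]$ would contain $K_{q,h}$, contrary to Claim~\ref{c:nobase}. It follows that $|B|\le K+ph2^K$.

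Every member of the packing contains a cycle, and hence an edge inside $B$. So $\nu\le C:=(K+ph2^K)^2$. Deleting the edges of the packing leaves an $H$-free graph with $e(G)-m\nu=\phi_H(n)-\nu$ edges. Thus $\phi_H(n)\le\ex(n,H)+C$.
\qed

\begin{rmk}\label{rmk:limit}
Suppose that $\M(H)$ contains a matching but no star forest with $q$ components. Then the neighbours of $y$ found above may need to be joined to $W$, and we cannot guarantee this. That is the only step separating Theorem~\ref{th:const} from equality. We prove nothing about graphs such as the octahedron, whose decomposition family contains neither a star nor a matching.
\end{rmk}

\appendix
\section*{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:routine}.}
We use the bounds $\pi n^2/2-p/8\le e(T_{n,p})\le\pi n^2/2$.

(a) Theorem~\ref{th:stab} bounds the number of inner edges. Let $\mu$ be the number of crossing non-edges of $G$. There are $\pi n^2/2-\frac12\sum_i(|V_i|-n/p)^2$ crossing pairs, and $e(G)\ge\ex(n,H)\ge e(T_{n,p})$. Hence
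$$\mu+\frac12\sum_i(|V_i|-n/p)^2\le2\gamma n^2.$$
This gives the bound on $|V_i|$, and also $|X|,|J|\le2\gamma n/\beta$. By the choice of the partition, no vertex has fewer neighbours in another class than in its own, which gives the statement on $X$. A vertex of $J\cap V_i$ has degree at most $n-|V_i|-\beta n\le(\pi-\beta/2)n$.

(b) The graph $R$ has at most $(m+2)\gamma n^2$ crossing non-edges. Choose a uniformly random $h$-subset of each $N_i$. The expected number of crossing non-edges among the chosen vertices is at most $4h^2(m+2)\gamma/\xi^2<1$.

(c) The case $q=1$ is clear. Let $k=\lceil q\eta^{-p}\rceil$, and suppose that $k$ vertices of $X$ each have $\eta n$ $R$-neighbours in every $U_i$. Pick $u_i\in U_i$ independently and uniformly. Let $D$ count those of the $k$ vertices that are joined in $R$ to all of $u_1,\dots,u_p$. Then
$$q\le k\eta^p\le\mathbb E D\le q-1+k\,\mathbb P(D\ge q).$$
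So some fixed $q$ of the $k$ vertices are joined to all the $u_i$ with probability at least $1/(k2^k)$. These have at least $|U_i|/(k2^k)\ge\xi n$ common $R$-neighbours in each $U_i$, a contradiction.

(d) There are at most $2^K$ types and $|U_i\setminus Z|\ge2^K\xi n$, so $\sigma_i$ exists. At most $2^K\xi n$ vertices of $U_i\setminus Z$ have a type larger than $\sigma_i$. Hence the number of edges in question is at most
$$\sum_i|\sigma_i|\cdot\frac np+pK\big(2\sqrt\gamma+2^K\xi\big)n.$$
The second term is at most $\eta n$, and $\sum_i|\sigma_i|\le(p-1)|Z|+s-s'$.

(e) By the definition of $q$, the graph $\overline K_{q-1}\otimes T_{n'-q+1,p}$ is $H$-free. Counting its edges gives the first inequality.

For the second, let $(1-\sqrt\gamma)n\le\ell<n$ and let $L$ be an $H$-extremal graph on $\ell$ vertices. The proof of (a) applies to $L$. So one class of $L$ contains $h$ vertices that each lie on at most $\sqrt\gamma\,\ell$ crossing non-edges. These have at least $(\pi-\eta)n$ common neighbours. Add a new vertex joined to exactly these common neighbours. A copy of $H$ through the new vertex avoids one of the $h$ vertices, which could replace it. So the new graph is $H$-free, and $\ex(\ell+1,H)\ge\ex(\ell,H)+(\pi-\eta)n$. Now sum over $n'\le\ell<n$.
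\qed

\end{document}
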